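# Anticanonical Calabi–Yau manifolds, projective duality and the Torelli problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a Fano manifold of dimension $n+1\ge4$ with very ample anticanonical bundle. This paper studies families of prime Calabi–Yau $n$-folds without automorphisms that have the same rational variation of Hodge structure as the anticanonical divisors of $Y$. The families may be multivalued, and are assumed to have smooth total space and normal fibres in codimension one. It is shown that such a family is single-valued. It is either the anticanonical family itself, or a family of linear sections of a Fano variety whose projective dual contains $Y$. The second case requires $h^{n,1}(Y)$ to be large, and the bound obtained is sharp.

## Introduction

The middle cohomology of a Calabi–Yau manifold determines its small deformations, but does not always determine the manifold. In Picard number one, this leaves the

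**Torelli Question:** *Let $X$ be a very general Calabi–Yau $n$-fold of Picard number one. Which Calabi–Yau $n$-folds $Z$ of Picard number one admit an isomorphism of Hodge structures $H^n(Z,\mathbb Q)\cong H^n(X,\mathbb Q)$?*

Voisin proved generic Torelli theorems for quintic threefolds [23] and for hypersurfaces of large degree [24]. Szendrői [22] gave counterexamples consisting of birational threefolds, and suggested that Torelli might still hold for simply connected threefolds of Picard number one. This was disproved by Ottem–Rennemo [16] and Borisov–Căldăraru–Perry [6], using intersections of two Grassmannians in $\mathbb P^9$. Their pairs, like the Pfaffian–Grassmannian pairs [5], are orthogonal linear sections of projectively dual varieties, and Kuznetsov's homological projective duality [14], [15] explains why their Hodge structures agree. The known pairs of threefolds are listed in [11]. Recent positive results concern particular families [17] or finiteness in a fixed degree [20]. I know of no general result in the converse direction, starting from equal Hodge structures and producing the dual varieties.

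In this paper, I prove such a result when $X$ is an anticanonical divisor in a Fano manifold $Y$ with $-K_Y$ very ample. If $X$ is very general in $|-K_Y|$, the algebraicity of Hodge loci [7] spreads $Z$ out to a family over a finite cover of $|-K_Y|$. Call this family a *partner*. Call it *regular* if, over the complement of a set of codimension two, it has smooth total space and normal fibres.

The main result, Theorem 4.1, treats regular partners whose general member is prime and has no automorphisms. Either $Z\cong X$, or $Z$ is a linear section of a Fano variety $\Sigma$ and $X$ lies in the orthogonal section of the dual variety $\Sigma^\vee$. In the second case
$$h^0(Z,\mathcal O_Z(1))\le h^{n,1}(Y)+1 .$$
The theorem holds in every dimension $n\ge3$ and uses only rational Hodge structures. It does not assume that $Z$ is a deformation of $X$.

The theorem falls short of a full answer to the Question in two respects. First, regularity is a hypothesis: it holds in the two examples above, but I cannot prove that it always holds. In particular, no unconditional generic Torelli theorem is claimed. Second, $X$ is shown to be contained in the orthogonal section, whereas in the examples it equals that section.

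Section 1 shows that a regular partner is single-valued. Section 2 computes the canonical class of its total space from the periods. This class is so negative that only two extremal contractions are possible, and these are analysed in Section 3. Several ideas are borrowed. The search for distinguished curves in moduli follows [24]. The bounds on fibres of contractions are standard adjunction theory [2], [9]. Recovering a variety as the dual of a discriminant goes back to Andreotti [1].

## Notation and definitions

All varieties are complex, and $n\ge3$. A *Calabi–Yau $n$-fold* is a smooth projective variety $Z$ with $K_Z\sim0$ and $H^i(Z,\mathcal O_Z)=0$ for $0<i<n$. It is *prime* if $\operatorname{Pic}Z$ is generated by an ample class $H$ whose section ring is generated in degree one. Every nonzero effective divisor then has the same property, and in particular is very ample.

The space of lines in a vector space $V$ is $\mathbb P(V)$. The *dual* $\Sigma^\vee$ of a projective variety is the closure of the set of hyperplanes tangent to it at a smooth point. Vanishing and contraction theorems are used as in [12].

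Throughout, $Y$ is a Fano manifold of dimension $n+1$ with $-K_Y$ very ample. Put
$$V=H^0(Y,-K_Y),\qquad P=\mathbb P(V),\qquad N=\dim P,$$
so that $Y\subset P^\vee=\mathbb P(V^*)$. A point $a\in P$ gives a hyperplane $\Pi_a\subset P^\vee$ and a divisor $X_a=Y\cap\Pi_a$. The universal divisor $\pi:\mathcal X\to P$ is a projective bundle over $Y$, and $\omega_{\mathcal X}\cong\pi^*\mathcal O(-N)$.

I use the following facts from Lefschetz theory [25, Chapters 2–3]. Over $P\setminus Y^\vee$,
$$R^n\pi_*\mathbb Q=\mathbb V\oplus H^n(Y,\mathbb Q),$$
where $\mathbb V$ is irreducible and spanned by vanishing cycles. It contains $H^{n,0}$, so it is nonzero and $Y^\vee$ is a hypersurface. For general $a\in Y^\vee$, the divisor $X_a$ has one node, with vanishing cycle $\delta\ne0$. The local monodromy $x\mapsto x\pm(x\cdot\delta)\delta$ is nontrivial.

If a family has local equation $\sum z_j^2=s$ near a node, and $\Omega$ generates its relative canonical sheaf, then
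$$\int_\delta\Omega=(\text{unit})\cdot s^{(n-1)/2}.\tag{1}$$
On a disc transverse to $Y^\vee$, every period of $\Omega$ has the form $h_1(s)+h_2(s)s^{(n-1)/2}$ with $h_i$ holomorphic, except that the second term carries a factor $\log s$ when $n$ is odd.

## 1. The general framework

**Definition 1.1.** A *partner* of $|-K_Y|$ consists of:

- an open set $P^\circ\subset P$ whose complement has codimension at least two;
- a finite surjection $p:T\to P^\circ$ from a smooth irreducible variety;
- a flat projective morphism $g:\mathcal Z_T\to T$ whose general fibre is a Calabi–Yau $n$-fold;
- an isomorphism $\iota:p^*R^n\pi_*\mathbb Q\to R^ng_*\mathbb Q$ of variations of Hodge structure over a dense Zariski open set.

It is *regular* if $\mathcal Z_T$ is smooth and all fibres of $g$ are normal. It is *single-valued* if $T=P^\circ$.

Further subsets of codimension two will be removed from $P^\circ$ without comment. Until the end of Section 3, fix a regular partner whose general fibre is prime and has no nontrivial automorphisms. Its fibres are connected and normal, hence integral.

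**Lemma 1.2.** *There is a constant $c>0$ such that*
$$\int_{Z_z}|\iota\Omega|^2=c\int_{X_{p(z)}}|\Omega|^2$$
*for general $z\in T$ and every holomorphic $n$-form $\Omega$ on $X_{p(z)}$.*

*Proof.* The two intersection forms differ by a flat endomorphism of Hodge structures. It acts on the line $H^{n,0}$ by one of its eigenvalues, and these are constant. ∎

**Construction 1.3.** Let $R\subset T$ be a prime divisor along which $p$ has ramification index $k\geq1$. Take a general line $\ell\subset P^\circ$ and a point $z\in R\cap p^{-1}(\ell)$. Let $\Delta\subset p^{-1}(\ell)$ be a small disc about $z$, with a coordinate $t$ such that $s=t^k$ is a coordinate on $\ell$.

By Bertini's theorem $W_\Delta=g^{-1}(\Delta)$ is smooth. Its fibres $Z_t$ are smooth for $t\ne0$. Let $\Omega$ generate the relative canonical sheaf of $\mathcal X$ over the $s$-disc, and put $\Omega'=\iota\Omega$ for $t\neq 0$.

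**Lemma 1.4.** *The form $\Omega'$ extends to a generator of $\omega_{W_\Delta/\Delta}$. The fibre $Z_0$ has canonical singularities, its resolutions have $h^{n-1,0}=0$, and its smooth locus has no nonzero holomorphic vector fields.*

*Proof.* As $Z_0$ is integral, $\omega_{W_\Delta/\Delta}$ has a generator $\Omega''$. Write $\Omega'=h(t)\Omega''$. By Lemma 1.2 and the form of the periods of $\Omega$, the integral $\int_{Z_t}|\Omega'|^2$ has a finite positive limit. By Fatou's lemma, $\int_{Z_t}|\Omega''|^2$ is bounded away from zero. So $h$ is bounded, hence holomorphic.

If $h(0)=0$, then $\int_{Z_t}|\Omega''|^2$ grows at least like $|t|^{-2}$. This is impossible, because the holomorphic form $\Omega''\wedge dt$ is locally square integrable. Thus $h$ is a unit.

Fatou's lemma now shows that a generator of $\omega_{Z_0}$ is square integrable, so $Z_0$ is canonical. The numbers $h^i(\mathcal O)$ are constant in a projective family with rational singularities. Hence a resolution of $Z_0$ has $h^{n-1,0}=h^{n-1}(Z_0,\mathcal O)=0$. Contraction with $\Omega'$ turns vector fields on the smooth locus into $(n-1)$-forms, and these extend to a resolution by [10]. ∎

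**Proposition 1.5.** *If $Z_0$ is singular, then $k=1$.*

*Proof.* Put $W^0=W_\Delta\setminus\operatorname{Sing}Z_0$ and let $\Theta$ be its relative tangent bundle. Let $\kappa\in H^1(W^0,\Theta)$ be the class of
$$0\to\Theta\to\Theta_{W^0}\xrightarrow{dt}\mathcal O_{W^0}\to0 .$$
I show that $\kappa$ is divisible by $t^{k-1}$, but not by $t$.

Choose a base change $t=u^e$ and a semistable model $\widetilde W$ which contains the pullback $W^0_u$ of $W^0$ as an open set. By [21], the first direct image of the sheaf of relative logarithmic $(n-1)$-forms is the piece $\operatorname{Gr}_F^{n-1}$ of Deligne's canonical extension. The class of $\nabla_{u\partial_u}\Omega'$ in it is the contraction of $\Omega'$ with the logarithmic Kodaira–Spencer class.

Since $n\ge3$, the periods of $\nabla_{\partial_s}\Omega$ grow at most logarithmically. So $\nabla_{\partial_s}\Omega'$ is a section of $F^{n-1}$ of the canonical extension. Restrict its class to $W^0_u$, and use $\Omega'$ to identify relative $(n-1)$-forms with vector fields. This gives $\kappa'\in H^1(W_u^0,\Theta)$. From $u\partial_u=e\,t\partial_t=ek\,s\partial_s$ one obtains
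$$t\kappa=k\,t^k\kappa' .$$
After averaging over the Galois group of $t=u^e$, one may take $\kappa'\in H^1(W^0,\Theta)$. Multiplication by $t$ is injective on this group, because the smooth locus of $Z_0$ has no vector fields. Hence $\kappa=kt^{k-1}\kappa'$.

Now take $x\in\operatorname{Sing}Z_0$ and a small ball $B\subset W_\Delta$ about $x$. As $Z_0$ is normal, $B\setminus W^0$ has codimension at least three in $B$. So removing it changes neither $H^0$ nor $H^1$ of a vector bundle. The exact sequence above gives
$$H^1(B\cap W^0,\Theta)\cong\mathcal O(B)/J,$$
where $J$ is generated by the partial derivatives of $t$, and $\kappa$ corresponds to $1$. Both $t$ and $J$ vanish at $x$, so $\kappa$ is not divisible by $t$. ∎

**Proposition 1.6.** *The partner is the pullback of a single-valued regular partner $f:\mathcal Z^\circ\to P^\circ$.*

*Proof.* I first claim that near a general point $z$ of any divisor $R$, both the family and $\iota$ are pulled back from a neighbourhood of $p(z)$. If $k=1$ this is clear, so by Proposition 1.5 assume that $Z_z$ is smooth. Near $z$, the map $p$ is the quotient by $t\mapsto\zeta t$, where $\zeta=e^{2\pi i/k}$.

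Let $\delta\in H^n(Z_z,\mathbb Q)$ correspond to the vanishing cycle if $p(z)\in Y^\vee$, and put $\delta=0$ otherwise. The space $F^{n-1}$ contains no nonzero real class. By infinitesimal Torelli, the class of the holomorphic $n$-form therefore embeds the Kuranishi space of $Z_z$ in $\mathbb P(H^n(Z_z,\mathbb C)/\mathbb C\delta)$. The local monodromy of $R^n\pi_*\mathbb C$ acts trivially modulo $\delta$. Hence the classifying map from $(T,z)$ to the Kuranishi space is invariant under $t\mapsto\zeta t$, and the family descends locally.

It follows that the local monodromy preserves the line spanned by $\Omega$. If $p(z)\in Y^\vee$, this forces $\int_\delta\Omega=0$, contrary to (1). So $p(z)\notin Y^\vee$. Both local systems are then trivial near $z$, and $\iota$ descends too. This proves the claim.

Let $\mathcal M$ be the coarse moduli space of the polarized general fibre. Normalize $P^\circ$ in the function field of the image of $T\dashrightarrow P^\circ\times\mathcal M$. By the claim, this cover is unramified in codimension one. It is trivial, by purity and the simple connectivity of $P^\circ$. Since the generic fibre has no automorphisms, it descends to the function field of $P$. For the descended family, $\iota$ has finitely many branches, all unramified in codimension one. So $\iota$ is single-valued as well.

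It remains to extend the descended family over the generic point of each divisor of $P^\circ$. By the claim, a regular extension exists étale locally. Any two such extensions have trivial relative canonical bundles, so are isomorphic in codimension one. Their special fibres are integral and their generic fibre has Picard number one, so their ample classes correspond and they are isomorphic. The extensions therefore descend. ∎

## 2. The total space and its contraction

From now on $Z_a=f^{-1}(a)$, and $\lambda$ denotes the pullback of the hyperplane class of $P$.

**Proposition 2.1.** *The family extends to a morphism $f:\mathcal Z\to P$ from a projective $\mathbb Q$-factorial variety with canonical singularities, such that*
$$K_{\mathcal Z}\sim-N\lambda,\qquad\rho(\mathcal Z)=2 .$$

*Proof.* Let $\widetilde{\mathcal Z}\to P$ be a smooth projective compactification of $\mathcal Z^\circ$. Let $U\subset P^\circ$ be a dense open set over which both families are smooth and $\iota$ is defined.

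Applying $\iota$ to a generator of $\omega_{\mathcal X}\otimes\pi^*\mathcal O(N)$ gives a holomorphic generator $\theta$ of $\omega_{\widetilde{\mathcal Z}}(N\lambda)$ over $U$. Give $\mathcal O(N)$ a smooth metric. By Lemma 1.2 and Fubini's theorem, $\int|\theta|^2$ is $c$ times the corresponding integral over the compact manifold $\mathcal X$, so it is finite. Hence $\theta$ extends holomorphically to $\widetilde{\mathcal Z}$, and
$$K_{\widetilde{\mathcal Z}}+N\lambda\sim G\ge0 .$$
By Lemma 1.4, $G$ lies over $P\setminus P^\circ$.

Let $G'$ be the sum of all prime divisors over $P\setminus P^\circ$, and take a small rational $\varepsilon>0$. Over $P$, the divisor $K+\varepsilon G'$ is equivalent to the effective divisor $G+\varepsilon G'$, whose image has codimension at least two. By [4, Theorem 1.8], the relative minimal model program with scaling terminates and contracts all of $G'$. It does not change $\mathcal Z^\circ$.

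The result $\mathcal Z$ is $\mathbb Q$-factorial and log terminal with $K_{\mathcal Z}\sim-N\lambda$, so it is canonical. The complement of $\mathcal Z^\circ$ has codimension at least two. The fibres over $P^\circ$ are integral and the generic fibre has Picard number one. Hence $\rho(\mathcal Z)=2$. ∎

One ray of the cone of curves of $\mathcal Z$ is contracted by $f$. The other is positive on $\lambda$, hence negative on $K_{\mathcal Z}$, and has a contraction
$$\varphi:\mathcal Z\to\Sigma .$$
The map $f$ is finite on every fibre of $\varphi$, so these fibres have dimension at most $N$.

**Proposition 2.2.** *One of the following holds.*

(a) *$\dim\Sigma=n+1$, and $f$ maps the general fibre of $\varphi$ birationally onto a hyperplane.*

(b) *$\varphi$ is birational, and each of its nontrivial fibres surjects onto $P$.*

*Proof.* Suppose that the general fibre $F$ has dimension $d>0$. It is canonical, with $K_F=-N\lambda$. By vanishing, the polynomial $\chi(j)=\chi(F,j\lambda)$ has $\chi(0)=1$ and roots $-1,\dots,-(N-1)$. So $d\geq N-1$.

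If $d=N-1$, then $\chi(j)=\binom{j+N-1}{N-1}$. Thus $F$ has degree one, and (a) holds. If $d=N$, Serre duality gives
$$\chi(j)=\binom{j+N-1}{N-1}\frac{2j+N}{N},$$
so $F$ has degree two. Then $\mathcal Z\to\Sigma\times P$ is a finite double cover. Its involution acts nontrivially on the general $Z_a$, which is excluded.

Suppose that $\varphi$ is birational. Then $R^i\varphi_*\mathcal O(-j\lambda)=0$ for $i>0$ and $j\le N$. Assume that some fibre has dimension $d$ with $0<d<N$, and let $F$ be a component of that dimension. Near the image of this fibre $R^d\varphi_*$ is right exact, so
$$H^d(F,\mathcal O(-(d+1)\lambda))=0 .$$
But a general projection gives a finite surjection $F\to\mathbb P^d$. The trace makes the nonzero group $H^d(\mathbb P^d,\mathcal O(-d-1))$ a direct summand of this one, a contradiction. ∎

**Construction 2.3.** Let $\ell\subset P^\circ$ be a general line and $W=f^{-1}(\ell)$. Then $W$ is smooth, $\rho(W)=2$, and $K_W\sim-\lambda$ by adjunction.

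In both cases $\varphi|_W$ is birational onto its image and contracts some curve. In case (a) this is because $\ell$ meets a general hyperplane once and $\rho(\Sigma)=1$. In case (b) it is because $W$ meets every nontrivial fibre in a curve. So the Stein factorization $W\to Y'$ is a birational $K_W$-negative extremal contraction with fibres of dimension at most one. By the theorem of Ando and Wiśniewski [26, Theorem 1.2], $Y'$ is smooth and $W$ is its blowup along a smooth subvariety $S$ of codimension two.

A ruling $C$ of the exceptional divisor $E_W$ has $\lambda\cdot C=-K_W\cdot C=1$. Hence $E_W\cong S\times\ell$, and $f$ is smooth along $E_W$. The fibres $Z_a$, $a\in\ell$, embed in $Y'$ as the members of an anticanonical pencil with base locus $S$, and they are all smooth along $S$.

## 3. The two cases

The Fano manifold $Y$ is recovered from the singular fibres of $f$.

**Lemma 3.1.** *For general $a\in Y^\vee$, there is a singular point $x\in Z_a$ at which the image of $df$ is $T_aY^\vee$.*

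*Proof.* The monodromy around $Y^\vee$ is nontrivial, so some component of the critical locus of $f$ in $\mathcal Z^\circ$ dominates $Y^\vee$. At its general point, the image of $df$ contains $T_aY^\vee$ and is not all of $T_aP$. ∎

By biduality, the tangent hyperplane to $Y^\vee$ at $a$ is a general point of $Y$.

**Proposition 3.2.** *In case* (a), *$Z_a\cong X_a$ for general $a$.*

*Proof.* Here $\Sigma=Y'$ is a Fano manifold of Picard number one. The image of $\mathcal Z$ in $\Sigma\times P$ is a hypersurface of class $(-K_\Sigma,\mathcal O(1))$. It is given by a linear map
$$V\to H^0(\Sigma,-K_\Sigma),\qquad a\mapsto\sigma_a,$$
with $Z_a=\{\sigma_a=0\}$ for all $a$ on a general line. Let $q:\Sigma\dashrightarrow P^\vee$ be the associated rational map.

Take $a$ and $x$ as in Lemma 3.1. By Construction 2.3, $x$ is not a base point. As $\sigma_a$ is singular at $x$, the image of $df$ is tangent to the hyperplane $q(x)=\{b:\sigma_b(x)=0\}$. So $q(x)$ is a general point of $Y$. Since $\dim\Sigma=\dim Y$, the map $q$ is generically finite onto $Y$.

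Suppose that its degree is greater than one. Let $x_1\ne x_2$ lie over a general point $y\in Y$, and let $a$ be a general hyperplane tangent to $Y$ at $y$. As $q$ is a local isomorphism at $x_i$, the variety $Z_a$ has nodes at $x_1$ and $x_2$. Their vanishing cycles $\delta_1,\delta_2$ in a nearby fibre $Z_b$ both map to $\pm\delta$ under $q$.

Identify homology with cohomology. Monodromy invariant classes extend to $\mathcal Z^\circ$ by [8], so they are orthogonal to the $\delta_i$. Thus $\delta_i\in\iota\mathbb V$. The graphs of the maps $Z_b\dashrightarrow X_b$ induce a morphism of local systems $q_*$. It is nonzero on the irreducible system $\iota\mathbb V$, hence injective there. Therefore $\delta_1=\pm\delta_2$.

Now let $\sigma$ vary in a small ball about $\sigma_a$ in the whole space $H^0(\Sigma,-K_\Sigma)$. In a local trivialization, $\sigma$ has a unique critical point near $x_i$, with critical value $t_i(\sigma)$. The differential of $t_i$ at $\sigma_a$ is evaluation at $x_i$. The smooth divisors form a connected dense subset of the ball, so the relation $\delta_1=\pm\delta_2$ holds for all of them. By (1), $t_1$ and $t_2$ have the same zero set. Hence $|-K_\Sigma|$ does not separate $x_1$ from $x_2$.

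On the other hand, a general hyperplane $b$ through $y$ is a general point of $P$. So $Z_b$ is a prime Calabi–Yau manifold containing $x_1$ and $x_2$. The bundle $-K_\Sigma|_{Z_b}$ is very ample, and all its sections extend to $\Sigma$ because $H^1(\Sigma,\mathcal O)=0$. This is a contradiction.

So $q$ is birational, and $Z_a$ is birational to $X_a$. A birational map of Calabi–Yau manifolds is an isomorphism in codimension one, and in Picard number one it is an isomorphism. ∎

**Proposition 3.3.** *In case* (b), *$\Sigma$ has a very ample divisor $A$ with $K_\Sigma\sim-NA$. Put $M=H^0(\Sigma,A)$ and embed $\Sigma$ in $\mathbb P(M^*)$. There is an inclusion $V^*\subset M$ such that, for general $a$,*
$$Z_a=\Sigma\cap\Pi_a^\perp,\qquad S=\Sigma\cap(P^\vee)^\perp,\qquad Y\subset\Sigma^\vee\cap P^\vee .$$

*Proof.* The exceptional locus of $\varphi$ meets a general $W$ in a set containing the divisor $E_W$. So $\varphi$ is divisorial, and its exceptional locus is a prime divisor $E$. By Bertini's theorem $E|_W=E_W$. Thus $(E+\lambda)\cdot C=0$, while $L=(E+\lambda)|_{Z_a}\sim S$ is very ample. Hence $E+\lambda$ is nef, and it is big because $\varphi$ is birational.

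The fibre $Z_a$ is cut out by the $N$-dimensional space $a^\perp\subset V^*$ of sections of $\lambda$. Tensor the Koszul resolution of $\mathcal O_{Z_a}$ with $\mathcal O(E+\lambda)$. It stays exact, since $E$ is Cartier near $Z_a$ and the complex is locally split elsewhere. Its $j$-th term, for $1\le j\le N$, is a sum of copies of
$$\mathcal O(E+(1-j)\lambda)=\mathcal O\bigl(K_{\mathcal Z}+(E+\lambda)+(N-j)\lambda\bigr).$$
This has no higher cohomology by Kawamata–Viehweg vanishing. Therefore
$$H^0(\mathcal Z,E+\lambda)\to H^0(Z_a,L)$$
is surjective.

The base locus of $|E+\lambda|$ thus lies in $E$ and misses $Z_a$. It is a union of fibres of $\varphi$, because every member of the system is $\mathbb Q$-Cartier and numerically trivial on these connected fibres. Every fibre in $E$ meets $Z_a$, so the base locus is empty. Consequently $E+\lambda$ is Cartier and equals $\varphi^*A$ for an ample Cartier divisor $A$, and $K_\Sigma\sim-NA$. Moreover $\varphi$ embeds $Z_a$, and $\varphi(E)=S$.

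Multiplication by the equation of $E$ gives $V^*\subset M$. The sections in $a^\perp$ cut out on $\Sigma$ the set $\varphi(Z_a\cup E)=Z_a$, of codimension $N$. This complete intersection is Cohen–Macaulay and generically reduced, so it is $Z_a$ as a scheme. One further section from $V^*$ cuts out $S$.

By vanishing, the section ring of $(\Sigma,A)$ is Cohen–Macaulay. Its quotient by $a^\perp$ is therefore the section ring of $(Z_a,L)$, which is generated in degree one. Hence so is the section ring of $(\Sigma,A)$, and $A$ is very ample.

Finally take $a$ and $x$ as in Lemma 3.1, and let $y\in Y$ be the tangent hyperplane to $Y^\vee$ at $a$. By Construction 2.3, $x\notin E$, so $\varphi(x)$ is a smooth point of $\Sigma$. The hyperplane section of $\Sigma$ given by $y\in P^\vee\subset\mathbb P(M)$ pulls back to $E+f^*y$, which is singular at $x$. Thus $y\in\Sigma^\vee$. ∎

In case (b), the manifolds $Z_a$ all contain the same divisor $S$. Its holomorphic forms are detected by the variation of Hodge structure.

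**Proposition 3.4.** *In case* (b), *$h^0(Z_a,L)-1=p_g(S)\le h^{n,1}(Y)$.*

*Proof.* The equality follows from $\omega_S=L|_S$ and $H^1(Z_a,\mathcal O)=0$.

Shrink $U$ so that $E$ is smooth over it, and put $\ell^\circ=\ell\cap U$. Pullback along $E\to S$, followed by the Gysin map, gives a morphism of mixed Hodge structures
$$\beta:H^{n-1}(S)(-1)\to H^{n+1}(f^{-1}U).$$
Let $0\ne\alpha\in H^{n-1,0}(S)$. On $f^{-1}(\ell^\circ)$, the class $\beta(\alpha)$ is the restriction of a class in $H^{n,1}(W)$, which is nonzero by the blowup formula. The kernel of $H^{n+1}(W)\to H^{n+1}(f^{-1}\ell^\circ)$ is spanned by Gysin images from resolutions of the removed fibres [8]. By Lemma 1.4, it has no part of type $(n,1)$. So $\beta(\alpha)$ is nonzero on $f^{-1}(\ell^\circ)$.

The class $\beta(\alpha)$ vanishes on the smooth fibres, since $H^{n,1}(Z_a)=0$. It therefore defines a class in $H^1(U,R^nf_*\mathbb C)$. This class is nonzero, as one sees by restricting to the affine curve $\ell^\circ$.

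The Leray spectral sequences of $f$ and $\pi$ over $U$ degenerate. They are compatible with mixed Hodge structures, and the structure on each term depends only on the variation of Hodge structure concerned [3], [19]. Using $\iota$,
$$p_g(S)\le h^{n,1}\bigl(H^1(U,R^n\pi_*\mathbb Q)\bigr)\le h^{n,1}\bigl(H^{n+1}(\pi^{-1}U)\bigr)\le h^{n,1}(\mathcal X).$$
The last inequality holds because the part of weight $n+1$ comes from the compactification. As $\mathcal X$ is a projective bundle over $Y$ and $h^{n-1,0}(Y)=0$, one has $h^{n,1}(\mathcal X)=h^{n,1}(Y)$. ∎

## 4. The conclusion

**Theorem 4.1.** *Let $Y$ be a Fano manifold of dimension $n+1\ge4$ with $-K_Y$ very ample, and let $N=\dim|-K_Y|$. Consider a regular partner of $|-K_Y|$ whose general member is prime and has no nontrivial automorphisms. Then it is the pullback of a single-valued partner $\{Z_a\}$, and one of the following holds.*

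1. *$Z_a\cong X_a$ for general $a$.*

2. *There are a Fano variety $\Sigma\subset\mathbb P(M^*)$ of dimension $N+n$, with canonical Gorenstein singularities and $\omega_\Sigma=\mathcal O(-N)$, and a linear embedding $P^\vee\subset\mathbb P(M)$ taking $Y$ into $\Sigma^\vee$. For general $a$,*
$$Z_a=\Sigma\cap\Pi_a^\perp,\qquad X_a\subset\Sigma^\vee\cap\Pi_a .$$
*The $Z_a$ have a smooth hyperplane section in common, and*
$$h^0(Z_a,\mathcal O(1))\le h^{n,1}(Y)+1 .$$

*Proof.* Combine Propositions 1.6, 2.2, 3.2, 3.3 and 3.4. ∎

**Corollary 4.2.** *In the situation of Theorem 4.1, let $H$ be the ample generator of $\operatorname{Pic}Z_a$. Then $Z_a\cong X_a$ for general $a$ under any one of the following conditions:*

(i) *$h^0(Z_a,H)>h^{n,1}(Y)+1$;*

(ii) *$h^{n,1}(Y)\le n$;*

(iii) *$n=3$ and $H^3>6\,h^{3,1}(Y)+6$.*

*For every type of Calabi–Yau complete intersection in projective space, the general member is anticanonical in some $Y$ satisfying* (ii).

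*Proof.* Condition (i) excludes the second case of the theorem. Condition (ii) implies (i), as $h^0(Z_a,H)\ge n+2$. So does (iii), by Riemann–Roch and $c_2\cdot H\ge0$.

Let the complete intersection have degrees $2\le d_1\le\dots\le d_r$. Since $\sum(d_i-1)=n+1$, one has $r\le n+1$. Let $Y$ be cut out by the first $r-1$ equations. The normal and Euler sequences give
$$h^{n,1}(Y)=h^1(Y,\Theta_Y(-d_r))=\#\{i<r:d_i=d_r\}\le n .$$
∎

**Remark 4.3.** The construction in the second case occurs, and the bound is attained. Let $Y$ be a general section of $\operatorname{Gr}(2,7)$ by six hyperplanes. Then $N=14$ and $h^{3,1}(Y)=6$ by [13]. Take for $\Sigma$ the Pfaffian variety of dimension $17$ in $\mathbb P^{20}$. The $Z_a$ are the Pfaffian threefolds in $\mathbb P^6$ of [5], [18], so $h^0(\mathcal O(1))=7$.

The counterexample of [6], [16] has the same form. There $Y$ is a general section of the join of two copies of $\operatorname{Gr}(2,5)$ in $\mathbb P^{19}$ by a $\mathbb P^{10}$, and $\Sigma$ is the dual join [15].

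In both examples the image of $\operatorname{Sing}\Sigma$ in $P$ has codimension at least four, and a general pencil is a Lefschetz pencil. So both partners are regular.

**Remark 4.4.** For a single-valued partner, the absence of automorphisms was used only to discard the fibres of degree two in Proposition 2.2. If automorphisms are allowed, there is just one further possibility: the $Z_a$ are double covers of a fixed $n$-fold.
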